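\documentclass[conference,letterpaper,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{conditions}{Conditions}
\newcommand{\E}{\mathsf{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Lin}{\mathcal{L}^{(\mathrm{in})}}
\newcommand{\Lout}{\mathcal{L}^{(\mathrm{out})}}

\begin{document}
\title{Covert Capacity of General Broadcast Channels\\ to Within a Constant per Pulse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the covert capacity region of every two-receiver discrete memoryless broadcast channel, with common and private messages, to within $2+\log_2(|\X|-1)$ bits per transmitted nonzero symbol, where $\X$ is the input alphabet. For binary inputs the gap is two bits. No ordering of the receivers is assumed. Both bounds are computable, and their ratio tends to one as the nonzero symbols become easier to distinguish from silence. Superposition coding and the Nair--El Gamal outer bound can each miss capacity by an unbounded number of bits per symbol.
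\end{abstract}

\section{Introduction}
In covert communication, a warden who observes the channel must be unable to tell a transmission from a constant string of the zero symbol $x_0$. Under this requirement, $n$ channel uses typically carry on the order of $\sqrt n$ bits \cite{bash}. The constant in this law is known for a single receiver \cite{bloch,wwz}. A covert codeword equals $x_0$ in almost all positions, and we call its other symbols \emph{pulses}. The warden limits the number of pulses, and the coding problem is to make each pulse carry as much as possible.

For the broadcast channel (BC), Tan and Lee \cite{tanlee} identified a class of channels on which time-sharing is optimal. Steinberg and Wigger \cite{sw1} found the covert capacity region of degraded BCs and showed that superposition coding can beat time-sharing. They then evaluated Marton's inner bound \cite{marton} for general covert BCs \cite{sw2}, without a converse. Degraded BCs in the related wideband regime were studied in \cite{ltu}, and the single-user problem of capacity per unit cost in \cite{verdu}.

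The general BC is open even without a warden, and in that setting Marton's bound is now known to be suboptimal \cite{hll}. We therefore look for a constant-gap characterization, as was done for the Gaussian interference channel \cite{etw} and the fading Gaussian BC \cite{tseyates}. This is meaningful even for a fixed input alphabet. The information in a pulse lies mainly in its position, so it is governed by a divergence and is not bounded by $\log|\X|$.

In this work, we give such a characterization for all two-receiver BCs that satisfy the standard conditions of covert communication. Up to the gap, each receiver matters only through the distribution of the log-likelihood ratio of each pulse against $x_0$. A two-layer code suffices: both receivers learn roughly where every pulse is, and the exact position of each pulse carries private data for one of them. Neither Marton's binning nor any multi-letter scheme can improve on this code by more than the gap.

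The inner bound is the randomized time-division of Hajek and Pursley \cite{hp}, applied to sparse inputs. The main contribution is the converse. It upgrades both receivers to channels whose only errors are false alarms, and compares them with two auxiliary receivers from which the weakest observations have been deleted. Auxiliary receivers were introduced by Gohari and Nair \cite{gn}; see \cite{gln} for a recent use. From Tse and Yates \cite{tseyates} we borrow the ideas of integrating incremental information against the tail of a state distribution and of enhancing a channel through that tail. Our comparison of two channels one letter at a time goes back to K\"orner and Marton \cite{km}.

\section{Definitions}
We use the model of \cite{sw1}, with a common message added. All alphabets are finite and logarithms are natural. Let $\X'=\X\setminus\{x_0\}$. The channel to receiver $k\in\{1,2\}$ is $W_k=P_{Y_k|X}$. The warden's output has law $Q_x$ under input $x\in\X'$ and law $Q_0$ under $x_0$. The transmitter and both receivers share a secret key $S$, whose finite alphabet and distribution may be chosen freely.

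\begin{definition}
An $(n,\nu_0,\nu_1,\nu_2,\epsilon,\delta)$ covert code maps the key and three independent uniform messages $M_j\in[1:\nu_j]$, which are independent of the key, to an input $X^n$. Receiver $k$ must recover $(M_0,M_k)$ from $(Y_k^n,S)$ with error probability at most $\epsilon$, and the warden's output must satisfy
\begin{equation}\label{eq:covert}
D(P_{Z^n}\|Q_0^{\times n})\le\delta .
\end{equation}
\end{definition}

\begin{conditions}\label{cond}
a) $Q_0$ is outside the convex hull of $\{Q_x:x\in\X'\}$. b) $Q_x\ll Q_0$ for all $x\in\X'$. c) $W_k(\cdot|x)\ll W_k(\cdot|x_0)$ for all $x\in\X'$ and $k=1,2$.
\end{conditions}

These are the conditions of \cite{sw1,sw2}, and we assume them throughout. A nonnegative triple $L=(L_0,L_1,L_2)$ is $\delta$-achievable if, for all $\epsilon,\zeta>0$ and all large $n$, there is a covert code with $\log\nu_j\ge\sqrt{n\delta}\,(L_j-\zeta)$ for $j=0,1,2$. These triples form the covert capacity region $\Lc_\delta^*$, which is closed.

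For a pmf $P$ on $\X'$, let $H(P)$ be its entropy and put
\begin{equation}
Q_P=\sum_xP(x)Q_x,\qquad
\chi_2(P)=\sum_{z:Q_0(z)>0}\frac{(Q_P(z)-Q_0(z))^2}{Q_0(z)},\qquad
\Gamma(P)=\sqrt{\frac{2}{\chi_2(P)}} .
\end{equation}
To first order, $\Gamma(P)\sqrt{n\delta}$ is the number of pulses with composition $P$ that \eqref{eq:covert} permits \cite{wwz}. Thus $L/\Gamma(P)$ is measured in nats per pulse.

\section{Main Results}
We attach two functions of $t\in[0,\infty]$ to each receiver $k$ and each pulse $x\in\X'$. Let $h$ be the binary entropy function. For finite $t$, let $q(t)\in(0,1]$ be the unique solution of $h(q)/q=t$. The first function is
\begin{equation}\label{eq:I}
I_{k,x}(t)=\frac{I(X;Y_k)}{q(t)},\qquad \Pr[X=x]=q(t)=1-\Pr[X=x_0].
\end{equation}
It is continuous and lies between $I_{k,x}(0)=0$ and its limit
\[
I_{k,x}(\infty)=D_{k,x}:=D\big(W_k(\cdot|x)\,\|\,W_k(\cdot|x_0)\big).
\]
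The second function is
\begin{equation}\label{eq:F}
F_{k,x}(t)=\E\min\{t,\Lambda_{k,x}\},\qquad
\Lambda_{k,x}=\Big[\log\frac{W_k(Y|x)}{W_k(Y|x_0)}\Big]^+,\quad Y\sim W_k(\cdot|x).
\end{equation}

Let $G$ stand for either family, $I$ or $F$. Take finitely valued random variables $A\in\X'$, $J\in\{1,2\}$ and $T\in[0,\infty]$ with $A\sim P$, and set
\begin{equation}\label{eq:ab}
a_k=\E\big[G_{k,A}(T)\,\mathbf 1\{J=k\}\big],\qquad
b_k=\E\big[G_{k,A}(\infty)-G_{k,A}(T)\big].
\end{equation}
Let $\R(P,G)$ be the set of nonnegative triples $r$ such that, for some $(A,J,T)$,
\begin{equation}\label{eq:R}
r_0+(r_1-a_1)^++(r_2-a_2)^+\le\min\{b_1,b_2\}.
\end{equation}
Here $A$ is the symbol of a pulse, and $T$ is the uncertainty about its position that remains after the common layer is decoded. Receiver $J$ resolves part of that uncertainty as private data. With $\Delta=\{r\in\mathbb R_+^3:r_0+r_1+r_2\le1\}$, define
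\begin{equation}
\Lin=\bigcup_P\Gamma(P)\,\R(P,I),\qquad
\Lout=\bigcup_P\Gamma(P)\big(\R(P,F)+H(P)\Delta\big).
\end{equation}

The next lemma reduces the evaluation of $\R(P,G)$ to scalar optimizations. It is proved in Appendix~\ref{app:support}.

\begin{lemma}\label{lem:support}
The set $\R(P,G)$ is compact and convex. Let $\sigma_{P,G}(\mu)$ be the maximum of $\mu\cdot r$ over it, for $\mu\in\mathbb R_+^3$. This value is unchanged when $\mu_0$ is replaced by $\max_j\mu_j$. If $\mu_0\ge\max\{\mu_1,\mu_2\}$, then
\begin{align}
\sigma_{P,G}(\mu)&=\min_{\substack{\lambda_1,\lambda_2\ge0\\ \lambda_1+\lambda_2=\mu_0}}\ \sum_xP(x)\big[\lambda_1G_{1,x}(\infty)+\lambda_2G_{2,x}(\infty)+c_x\big],\label{eq:support}\\
c_x&=\max_{j\in\{1,2\}}\ \max_{t\in[0,\infty]}\big[\mu_jG_{j,x}(t)-\lambda_1G_{1,x}(t)-\lambda_2G_{2,x}(t)\big].\label{eq:c}
\end{align}
\end{lemma}

\begin{theorem}\label{th:bounds}
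For every discrete memoryless BC with a warden and every $\delta>0$,
\[
\Lin\subseteq\Lc_\delta^*\subseteq\Lout .
\]
\end{theorem}

The proof is in Appendix~\ref{app:bounds}. The two bounds are always close.

\begin{theorem}\label{th:gap}
For every $P$,
\begin{equation}\label{eq:incl}
\R(P,F)\subseteq\R(P,I)+(1+e^{-1})\Delta .
\end{equation}
Consequently, for each $L\in\Lc_\delta^*$ there are a pmf $P$ and an achievable triple $L'\in\Gamma(P)\R(P,I)$ such that $L'\le L$ and
\begin{equation}\label{eq:gap}
\frac{1}{\Gamma(P)}\sum_{j=0}^2(L_j-L_j')\ \le\ H(P)+2\log2\ \le\ g:=\log\big(4(|\X|-1)\big).
\end{equation}
\end{theorem}

The proof is in Section~\ref{sec:gap}. The gap $g$ is a total over all three messages. It depends neither on the transition probabilities nor on the output alphabets.

Let $d=\min_{k,x}D_{k,x}$. The choice $T=0$ shows that $d\Delta\subseteq\R(P,I)$. By convexity, $\R(P,I)+g\Delta\subseteq(1+g/d)\R(P,I)$, which gives a multiplicative form of the result.

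\begin{corollary}\label{cor:ratio}
If $d>0$, then $\Lin\subseteq\Lc_\delta^*\subseteq(1+g/d)\Lin$.
\end{corollary}

For binary inputs there is only one $P$ and one $x$, and we drop them from the notation. The sum rate then has a closed form, derived in Appendix~\ref{app:support}. Put $d_1=\max_t(G_1-G_2)(t)$, $d_2=\max_t(G_2-G_1)(t)$, and
\begin{equation}\label{eq:sum}
\Sigma(G)=\frac{d_1G_1(\infty)+d_2G_2(\infty)+d_1d_2}{d_1+d_2},
\end{equation}
with $\Sigma(G)=G_1(\infty)$ if $d_1=d_2=0$.

\begin{corollary}\label{cor:sum}
For every binary-input BC, the covert sum capacity $C_\Sigma$ satisfies
\[
\Sigma(I)\le C_\Sigma/\Gamma\le\Sigma(F)\le\Sigma(I)+2\log2 .
\]
\end{corollary}

These results do not give the exact region. They are informative when the divergences $D_{k,x}$ exceed $g$, as with strong pulses or rare false alarms. They say little about very noisy channels, such as the numerical examples of \cite{sw1}. As in \cite{sw1,sw2}, the key is not limited.

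\subsection{Comparison to Earlier Bounds and an Example}
The code behind $\Lin$ is a special case of Marton's code, in which each cloud symbol has at most one nonconstant satellite. Theorem~\ref{th:gap} therefore also places the covert Marton region of \cite{sw2} within $g$ nats per pulse of capacity.

The standard converse for private messages is the Nair--El Gamal bound \cite{neg}:
\begin{equation}\label{eq:UV}
R_k\le I(U_k;Y_k),\qquad R_1+R_2\le I(U_k;Y_k)+I(X;Y_{3-k}|U_k),\qquad k=1,2,
\end{equation}
for some $P_{U_1U_2X}$. Its per-pulse form is obtained by taking $\Pr[X\ne x_0]=\eta$, dividing by $\eta$, and letting $\eta\to0$. The following example shows that this bound cannot yield a constant gap, and that superposition coding cannot either.

\begin{example}
Let $\X=\{0,1\}$ with $x_0=0$, fix $\tau>1$, and let the warden be arbitrary. Receiver $k$ observes a memoryless state $\Lambda_k$ and a click indicator. Input $1$ always produces a click, and input $0$ produces one with probability $e^{-\Lambda_k}$. The states are
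\[
\Lambda_1=\begin{cases}\tau&\text{w.p. }3/4,\\ 5\tau&\text{w.p. }1/4,\end{cases}
\qquad
\Lambda_2=\begin{cases}0&\text{w.p. }1/3,\\ 3\tau&\text{w.p. }2/3.\end{cases}
\]
They coincide with the variables in \eqref{eq:F}. Hence $D_1=D_2=2\tau$ and
\[
F_1(\tau)=\tau,\quad F_2(\tau)=\tfrac23\tau,\quad F_1(3\tau)=\tfrac32\tau,\quad F_2(3\tau)=2\tau .
\]
For the family $F$ we get $d_1=\tau/3$, $d_2=\tau/2$ and $\Sigma(F)=11\tau/5$. By Corollary~\ref{cor:sum}, the sum capacity per pulse lies in $[11\tau/5-2\log2,\ 11\tau/5]$.

Time-sharing gives $2\tau$. Superposition coding, in either order, also gives at most $2\tau$, because one receiver decodes both messages.

To evaluate \eqref{eq:UV}, construct $U_1$ and $U_2$ as in Step~1 of Appendix~\ref{app:direct}, conditionally independent given $X$. For $U_1$, take $T=3\tau$ with probability $2/3$ and $T=0$ otherwise. For $U_2$, take $T=\tau$. By Lemma~\ref{lem:point} below, the per-pulse values of $I(U_1;Y_1)$, $I(X;Y_2|U_1)$, $I(U_2;Y_2)$ and $I(X;Y_1|U_2)$ are at least $\tau$, $\frac43\tau-1$, $\frac43\tau$ and $\tau-1$, respectively. So \eqref{eq:UV} admits the pair $(\tau-1,\frac43\tau)$, whose sum is $7\tau/3-1$.

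As $\tau\to\infty$, both superposition coding and \eqref{eq:UV} therefore miss the sum capacity by a constant factor.
\end{example}

We have not evaluated the single-letter bounds of \cite{gn} on this example; they require a further optimization over auxiliary channels.

\section{Proof of Theorem~\ref{th:gap}: The Gap}\label{sec:gap}
We first introduce a family of channels that is also used in the converse. Fix a pmf $\pi$ on $\X'$. For $s\in[0,\infty)^{\X'}$, the \emph{flag channel} $\Psi_s$ outputs every input $x\in\X'$ unchanged. On input $x_0$, it outputs each $x\in\X'$ with probability $\pi(x)e^{-s_x}$, and $x_0$ with the remaining probability.

A \emph{profile} is a bounded, concave, piecewise linear function $G$ on $[0,\infty)$ with $0\le G(t)\le t$. Piecewise linear functions will always have finitely many pieces. Equivalently, $G(t)=\E\min\{t,\Lambda\}$ for a finitely valued $\Lambda\ge0$. Its law is given by $\Pr[\Lambda>u]=G'(u)$, where $G'$ is the right derivative.

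For a vector of profiles $G=(G_x)_{x\in\X'}$, the channel $\Psi^G$ draws independent variables $\Lambda_x$ with these profiles, independently of the input. It outputs the vector $\Lambda$ together with the output of $\Psi_\Lambda$. We write $F_k=(F_{k,x})_x$. Statements about vectors of functions are meant componentwise. We write $I(q,\Psi)$ for the mutual information across a channel $\Psi$ with input pmf $q$.

\begin{lemma}\label{lem:flag}
For every $\pi$, the following hold.

a) For every input pmf $q$,
\begin{equation}\label{eq:rep}
I(q,\Psi^G)=I(q,\Psi_0)+\sum_{x\in\X'}\int_0^\infty G_x'(u)\rho_x(u,q)\,du,
\end{equation}
where $\rho_x(u,q)=\beta\log(1+q(x)/\beta)$ with $\beta=q(x_0)\pi(x)e^{-u}$, and $\rho_x=0$ if $\beta=0$. The function $\rho_x$ lies in $[0,q(x)]$, is concave in $q$, and decreases to $0$ as $u\to\infty$.

b) If $G$ and $\bar G$ are vectors of profiles and $\bar G-G$ is nondecreasing, then $\Psi^G$ is a degraded version of $\Psi^{\bar G}$.

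c) $W_k$ is a degraded version of $\Psi^{F_k}$.
\end{lemma}

\begin{IEEEproof}
a) With $\beta_x=q(x_0)\pi(x)e^{-s_x}$, the entropy of the input given the output of $\Psi_s$ is
\[
\sum_{x\in\X'}\big[(q(x)+\beta_x)\log(q(x)+\beta_x)-q(x)\log q(x)-\beta_x\log\beta_x\big].
\]
Hence $\partial I(q,\Psi_s)/\partial s_x=\rho_x(s_x,q)$. Integrating from $0$ and averaging over $s=\Lambda$ gives \eqref{eq:rep}. The stated properties hold because $\beta\log(1+v/\beta)$ is jointly concave in $(\beta,v)$, is nondecreasing in $\beta$, is at most $v$, and vanishes as $\beta\to0$.

b) Since $G'\le\bar G'$, the states can be coupled so that $\Lambda\le\bar\Lambda$. For $s\le\bar s$, the channel $\Psi_s$ is obtained from $\Psi_{\bar s}$ by randomly changing some outputs $x_0$ into additional false alarms.

c) When the output is $(s,x)$ with $x\in\X'$, draw $y$ from $W_k(\cdot|x)$ conditioned on the event $[\log(W_k(y|x)/W_k(y|x_0))]^+=s_x$. Under input $x$, the resulting $y$ has law $W_k(\cdot|x)$. Under input $x_0$, this rule produces $y$ with probability
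\[
\sum_x\pi(x)\min\{W_k(y|x),W_k(y|x_0)\}\le W_k(y|x_0).
\]
The flag output $x_0$ occurs only under input $x_0$. On that output, draw $y$ with probability proportional to the difference of the two sides.
\end{IEEEproof}

\begin{lemma}\label{lem:point}
For all $k$, $x$ and $t$,
\[
F_{k,x}(t)-1\le I_{k,x}(t)\le F_{k,x}(t),\qquad I_{k,x}(\infty)\ge F_{k,x}(\infty)-e^{-1}.
\]
\end{lemma}

\begin{IEEEproof}
Restrict the input to $\{x_0,x\}$, take $\pi(x)=1$, and drop the indices. By continuity, it suffices to treat $0<t<\infty$. Let $q=q(t)$, and let $\tilde I$ be the mutual information across $\Psi^F$, divided by $q$. The channel $\Psi_0$ now has a constant output, so \eqref{eq:rep} gives
\[
\tilde I=\int_0^\infty F'(u)\omega(u)\,du,\qquad
\omega(u)=z(u)\log\Big(1+\frac1{z(u)}\Big),\qquad z(u)=\frac{1-q}{q}e^{-u}.
\]
We have $0\le\omega\le1$. Also $\int_0^\infty\omega=h(q)/q=t$, because $\Psi_s$ becomes noiseless as $s\to\infty$. Consequently
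\[
\int_0^t(1-\omega)=\int_t^\infty\omega=\int_0^{z(t)}\log(1+1/z)\,dz .
\]
Since $z(t)=(1-q)^{1/q}\le e^{-1}$, this common value is at most $(1+e^{-1})\log(1+e^{-1})+e^{-1}<0.8$. Now
\[
F(t)-\tilde I=\int_0^tF'(1-\omega)-\int_t^\infty F'\omega ,
\]
and $F'$ is nonincreasing with $F'(0)=\alpha:=\Pr[\Lambda>0]$. It follows that
\begin{equation}\label{eq:smooth}
0\le F(t)-\tilde I\le0.8\,\alpha .
\end{equation}

Next let $\kappa=F(\infty)-D$. This is the mean negative part of the log-likelihood ratio under input $x$. The log-sum inequality, applied to the outputs with $\Lambda=0$, gives
\begin{equation}\label{eq:kappa}
0\le\kappa\le(1-\alpha)\log\frac1{1-\alpha}\le e^{-1}.
\end{equation}
This proves the last claim of the lemma.

For any channel $V$ with output law $V_q$ under our input,
\begin{equation}\label{eq:golden}
I(X;Y)=qD(V_1\|V_0)-D(V_q\|V_0).
\end{equation}
The first divergence equals $F(\infty)$ for $\Psi^F$ and $D$ for $W_k$. By Lemma~\ref{lem:flag}c), data processing applies both to $I(X;Y)$ and to $D(V_q\|V_0)$, so $0\le\tilde I-I(t)\le\kappa$. Combining this with \eqref{eq:smooth} and \eqref{eq:kappa},
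\[
0\le F(t)-I(t)\le\max_{0\le\alpha\le1}\Big[0.8\,\alpha+(1-\alpha)\log\frac1{1-\alpha}\Big]=0.8+e^{-1.8}<1 .
\]
\end{IEEEproof}

We now prove the theorem. Let $r\in\R(P,F)$, with parameters $a_k,b_k$ as in \eqref{eq:ab}. Let $a_k',b_k'$ be the parameters of the same $(A,J,T)$ for the family $I$. By Lemma~\ref{lem:point},
\[
a_k'\ge a_k-\Pr[J=k],\qquad b_k'\ge b_k-e^{-1}.
\]
Write $r_k=u_k+v_k$ with $u_k=\min\{r_k,a_k\}$, so that $r_0+v_1+v_2\le\min_kb_k$. Replace each $u_k$ by $\min\{u_k,a_k'\}$, at a total cost of at most $1$. Then reduce $r_0,v_1,v_2$ until their sum is at most $\min_kb_k'$, at a total cost of at most $e^{-1}$. The resulting triple lies in $\R(P,I)$, which proves \eqref{eq:incl}. Since $1+e^{-1}<2\log2$, the bound \eqref{eq:gap} follows from Theorem~\ref{th:bounds}. \hfill$\square$

\appendices
\section{Proof of Theorem~\ref{th:bounds}}\label{app:bounds}

\subsection{Two Lemmas}
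Let $X^n$ have any distribution, and put $N_x=\sum_i\Pr[X_i=x]$. Let $Y_G^n$ be the output of $n$ independent uses of $\Psi^G$. For a finitely valued $\Omega$ that is conditionally independent of the outputs given $X^n$, define
\[
\Phi_\Omega(G)=I(X^n;Y_G^n|\Omega).
\]
The first lemma provides a substitute for a tangent plane to $\Phi_\Omega$.

\begin{lemma}\label{lem:tangent}
Fix $\Omega$ and a vector of profiles $F$. There are nonnegative measures $w_x$ on $(0,\infty)$, of mass at most $N_x$, such that the functional $\langle K\rangle=\sum_x\int K_x\,dw_x$ has the following properties for every vector of profiles $G$.

a) If $F-G$ is nondecreasing, then
\[
\langle F-G\rangle\le\Phi_\Omega(F)-\Phi_\Omega(G)\le\sum_xN_x\big(F_x(\infty)-G_x(\infty)\big).
\]
In particular, taking $G=0$ gives $\langle F\rangle\le\Phi_\Omega(F)$.

b) If $G\le F+K$, where $K$ is nonnegative, bounded, concave and piecewise linear, then
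\[
\Phi_\Omega(G)\le\Phi_\Omega(F)+\langle K\rangle .
\]
\end{lemma}

\begin{IEEEproof}
For side information $\Theta$, put $\rho_{x,i}(u|\Theta)=\E\,\rho_x(u,P_{X_i|\Theta})$. By Lemma~\ref{lem:flag}a), this function is at most $\Pr[X_i=x]$ and decreases to $0$ in $u$. By concavity, it can only increase when $\Theta$ is degraded.

Given two vectors of profiles $G$ and $\bar G$, change the channel one position at a time. With $\Theta_i=(\Omega,Y_G^{i-1},Y_{\bar G,i+1}^n)$, the chain rule and \eqref{eq:rep} give
\begin{align}
\Phi_\Omega(G)-\Phi_\Omega(\bar G)
&=\sum_i\big[I(X_i;Y_{G,i}|\Theta_i)-I(X_i;Y_{\bar G,i}|\Theta_i)\big]\nonumber\\
&=\sum_{i,x}\int_0^\infty(G_x'-\bar G_x')(u)\,\rho_{x,i}(u|\Theta_i)\,du\label{eq:tele1}\\
&=\sum_{i,x}\int_0^\infty(G_x-\bar G_x)(t)\,\big(-d\rho_{x,i}(t|\Theta_i)\big).\label{eq:tele2}
\end{align}
The last step is an integration by parts. Let $\Theta_i^*=(\Omega,Y_F^{i-1},Y_{F,i+1}^n)$ and define $w_x=-\sum_id\rho_{x,i}(\cdot|\Theta_i^*)$.

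a) Use \eqref{eq:tele1} with $\bar G=F$. By Lemma~\ref{lem:flag}b), $\Theta_i$ is a degraded version of $\Theta_i^*$. Therefore
\[
\rho_{x,i}(u|\Theta_i^*)\le\rho_{x,i}(u|\Theta_i)\le\Pr[X_i=x].
\]
Multiply by $F_x'-G_x'\ge0$, integrate, and sum over $i$ and $x$.

b) The function $G^+(t)=\min\{t,F(t)+K(t)\}$ is a vector of profiles, and $G\le G^+$. Hence \eqref{eq:tele2} gives $\Phi_\Omega(G)\le\Phi_\Omega(G^+)$.

A nonnegative concave function on $[0,\infty)$ is nondecreasing, so $G^+-F=\min\{t-F,K\}$ is nondecreasing. In \eqref{eq:tele1} for the pair $(G^+,F)$, the variable $\Theta_i^*$ is therefore a degraded version of $\Theta_i$. We obtain
\[
\Phi_\Omega(G^+)-\Phi_\Omega(F)\le\langle G^+-F\rangle\le\langle K\rangle .
\]
\end{IEEEproof}

The second lemma constructs the auxiliary receivers. It deletes the weakest states of both channels, up to a prescribed total.

\begin{lemma}\label{lem:split}
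Let $F_1,F_2$ be profiles, let $\gamma_1,\gamma_2>0$ and $\lambda_1,\lambda_2\ge0$, and put
\[
c=\max_j\max_t\big[\gamma_jF_j(t)-\lambda_{3-j}F_{3-j}(t)\big].
\]
There are profiles $K_1,K_2$ such that $F_1-K_1$ and $F_2-K_2$ are profiles, and
\begin{align}
\gamma_1K_1(\infty)+\gamma_2K_2(\infty)&=c,\label{eq:budget}\\
\gamma_jF_j-\lambda_{3-j}F_{3-j}&\le\gamma_1K_1+\gamma_2K_2,\qquad j=1,2.\label{eq:dom}
\end{align}
\end{lemma}

\begin{IEEEproof}
Write $F_k(t)=\E\min\{t,\Lambda_k\}$. Then $0\le c\le\gamma_1\E\Lambda_1+\gamma_2\E\Lambda_2$. So there are a threshold $s^*\ge0$ and a function $\psi$, with $\psi=1$ below $s^*$, $\psi=0$ above $s^*$ and $\psi(s^*)\in[0,1]$, such that
\[
\sum_k\gamma_k\E[\psi(\Lambda_k)\Lambda_k]=c .
\]
Put $K_k(t)=\E[\psi(\Lambda_k)\min\{t,\Lambda_k\}]$. Both $K_k$ and $F_k-K_k$ are profiles, and \eqref{eq:budget} holds.

For $t\ge s^*$, the right side of \eqref{eq:dom} equals $c$, so \eqref{eq:dom} holds there. On $[0,s^*]$, each $F_k-K_k$ is linear. For $j=1$, the right side of \eqref{eq:dom} minus the left side is
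\[
(\gamma_2+\lambda_2)K_2-\gamma_1(F_1-K_1)+\lambda_2(F_2-K_2).
\]
This function is concave on $[0,s^*]$, zero at $0$, and nonnegative at $s^*$. It is therefore nonnegative on the whole interval. The case $j=2$ is symmetric.
\end{IEEEproof}

\subsection{Converse}
Consider a covert code. Let $N=\sum_{x\in\X'}N_x$ be its expected number of pulses, and let $P(x)=N_x/N$, with $P$ arbitrary if $N=0$. Take $\pi=P$ in the flag channels. By Lemma~\ref{lem:flag}c), we may assume that receiver $k$ observes $Y_{F_k}^n$.

Fix $\mu\in\mathbb R_+^3$ with $\mu_0\ge\max\{\mu_1,\mu_2\}$, and fix $\lambda_1,\lambda_2\ge0$ with sum $\mu_0$. Put $\gamma_k=\mu_k-\lambda_k$. Then
\begin{equation}\label{eq:weights}
\gamma_k\le\mu_k,\qquad\gamma_1\le\lambda_2,\qquad\gamma_2\le\lambda_1 .
\end{equation}
The constant \eqref{eq:c} for the family $F$ is
\[
c_x=\max_j\max_t\big[\gamma_jF_{j,x}(t)-\lambda_{3-j}F_{3-j,x}(t)\big]\ge0 .
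\]
We abbreviate $\Phi=\Phi_{(S,M_0)}$ and $\Phi_k=\Phi_{(S,M_0,M_k)}$.

\textbf{Step 1: Fano's inequality.}
The channel $\Psi_0$ has output law $P$ under input $x_0$, and a point mass at $x$ under input $x$. Using $P$ as the reference output law,
\[
\Phi_S(0)\le\sum_iI(P_{X_i},\Psi_0)\le\sum_xN_x\log\frac1{P(x)}=NH(P).
\]
Lemma~\ref{lem:tangent}a) then gives $\Phi_S(F_k)\le NH(P)+\sum_xN_xF_{k,x}(\infty)$. For $k=1,2$, Fano's inequality gives
\begin{align*}
(1-\epsilon)\log\nu_0-\log2&\le I(M_0;Y_{F_k}^n|S)=\Phi_S(F_k)-\Phi(F_k),\\
(1-\epsilon)\log\nu_k-\log2&\le I(M_k;Y_{F_k}^n|S,M_0)=\Phi(F_k)-\Phi_k(F_k).
\end{align*}
Weight the first line by $\lambda_k$ and the second by $\mu_k$, and sum over $k$:
\begin{equation}\label{eq:fano}
\sum_{j=0}^2\mu_j\big[(1-\epsilon)\log\nu_j-\log2\big]\le\mu_0NH(P)+\sum_{k,x}\lambda_kN_xF_{k,x}(\infty)+B,
\end{equation}
where
\[
B=\gamma_1\Phi(F_1)+\gamma_2\Phi(F_2)-\mu_1\Phi_1(F_1)-\mu_2\Phi_2(F_2).
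\]

\textbf{Step 2: The bound on $B$.}
We show that
\begin{equation}\label{eq:B}
B\le\sum_xN_xc_x .
\end{equation}
For every vector of profiles $G$,
\begin{equation}\label{eq:subadd}
\Phi_k(G)\le\Phi(G)\le\Phi_1(G)+\Phi_2(G).
\end{equation}
The first inequality holds because $\Phi(G)-\Phi_k(G)=I(M_k;Y_G^n|S,M_0)$. For the second, write
\[
\Phi(G)=I(M_2;Y_G^n|S,M_0)+\Phi_2(G).
\]
Since the messages are independent, the first term is at most $I(M_2;Y_G^n|S,M_0,M_1)=\Phi_1(G)$.

\emph{Case 1: $\gamma_1,\gamma_2>0$.} Apply Lemma~\ref{lem:split} for each $x$ to obtain vectors $K_1,K_2$, and let $G_k=F_k-K_k$. The auxiliary receivers are $\Psi^{G_1}$ and $\Psi^{G_2}$. By the upper bound in Lemma~\ref{lem:tangent}a), followed by \eqref{eq:budget} and \eqref{eq:subadd},
\begin{equation}\label{eq:case1}
\gamma_1\Phi(F_1)+\gamma_2\Phi(F_2)\le\sum_xN_xc_x+\sum_{k=1}^2\big[\gamma_1\Phi_k(G_1)+\gamma_2\Phi_k(G_2)\big].
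\end{equation}
It remains to show that the $k$th bracket is at most $\mu_k\Phi_k(F_k)$. By symmetry, take $k=1$.

Let $\langle\cdot\rangle$ be the functional of Lemma~\ref{lem:tangent} for $\Phi_1$ at $F_1$. Part a) gives
\begin{equation}\label{eq:down}
\gamma_1\Phi_1(G_1)\le\gamma_1\Phi_1(F_1)-\gamma_1\langle K_1\rangle .
\end{equation}
Inequality \eqref{eq:dom} with $j=2$ says that $\gamma_2G_2\le\lambda_1F_1+\gamma_1K_1$. Equivalently,
\[
G_2\le F_1+\gamma_2^{-1}\big[(\lambda_1-\gamma_2)F_1+\gamma_1K_1\big].
\]
By \eqref{eq:weights}, the added term satisfies the assumptions of part b). Using also $\langle F_1\rangle\le\Phi_1(F_1)$,
\begin{equation}\label{eq:up}
\gamma_2\Phi_1(G_2)\le\gamma_2\Phi_1(F_1)+(\lambda_1-\gamma_2)\langle F_1\rangle+\gamma_1\langle K_1\rangle
\le\lambda_1\Phi_1(F_1)+\gamma_1\langle K_1\rangle .
\end{equation}
When \eqref{eq:down} and \eqref{eq:up} are added, the terms $\gamma_1\langle K_1\rangle$ cancel. What remains is $(\gamma_1+\lambda_1)\Phi_1(F_1)=\mu_1\Phi_1(F_1)$, as required.

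\emph{Case 2: $\gamma_2\le0<\gamma_1$, or the reverse.} By \eqref{eq:subadd} and \eqref{eq:weights},
\[
\gamma_1\Phi(F_1)\le\mu_1\Phi_1(F_1)+\gamma_1\Phi_2(F_1),\qquad
\gamma_2\Phi(F_2)\le\gamma_2\Phi_2(F_2).
\]
Hence $B\le\gamma_1\Phi_2(F_1)-\lambda_2\Phi_2(F_2)$. The definition of $c_x$ gives
\[
F_{1,x}\le F_{2,x}+\gamma_1^{-1}\big[(\lambda_2-\gamma_1)F_{2,x}+c_x\big].
\]
Apply Lemma~\ref{lem:tangent}b) to $\Phi_2$ at $F_2$. Since $w_x$ has mass at most $N_x$,
\[
\gamma_1\Phi_2(F_1)\le\gamma_1\Phi_2(F_2)+(\lambda_2-\gamma_1)\langle F_2\rangle+\sum_xN_xc_x\le\lambda_2\Phi_2(F_2)+\sum_xN_xc_x .
\]

\emph{Case 3: $\gamma_1,\gamma_2\le0$.} Here $B\le0$.

This proves \eqref{eq:B}. Substitute it in \eqref{eq:fano} and minimize over $\lambda$. By Lemma~\ref{lem:support},
\begin{equation}\label{eq:finite}
\sum_{j=0}^2\mu_j\big[(1-\epsilon)\log\nu_j-\log2\big]\le N\big[\sigma_{P,F}(\mu)+\mu_0H(P)\big].
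\end{equation}

\textbf{Step 3: Covertness.}
This step follows \cite{wwz}. Let $L\in\Lc_\delta^*$, and take a sequence of codes with $\epsilon,\zeta\to0$. Denote their pulse counts and compositions by $N_n$ and $P_n$. Since $Q_0^{\times n}$ is a product and divergence is convex,
\[
\delta\ge\sum_iD(P_{Z_i}\|Q_0)\ge nD\Big(Q_0+\frac{N_n}{n}(Q_{P_n}-Q_0)\,\Big\|\,Q_0\Big).
\]
By Conditions~\ref{cond}a), $Q_{P_n}$ stays bounded away from $Q_0$. Pinsker's inequality therefore gives $N_n/n\to0$. By Conditions~\ref{cond}b) and a Taylor expansion, the right side equals $(1+o(1))N_n^2\chi_2(P_n)/(2n)$.

Pass to a subsequence along which $P_n$ converges to some $P$. Then $\limsup N_n/\sqrt{n\delta}\le\Gamma(P)$. The right side of \eqref{eq:support} is continuous in $P$, so \eqref{eq:finite} yields
\[
\mu\cdot L\le\Gamma(P)\big[\sigma_{P,F}(\mu)+\max_j\mu_j\,H(P)\big].
\]
The limit $P$ does not depend on $\mu$. The inequality extends to all $\mu\in\mathbb R_+^3$, because raising $\mu_0$ to $\max_j\mu_j$ does not decrease the left side and does not change the right side.

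The bracket is the support function of $\R(P,F)+H(P)\Delta$. This set is compact, convex, and closed under decreasing coordinates within $\mathbb R_+^3$. It therefore contains $L/\Gamma(P)$, and $L\in\Lout$. \hfill$\square$

\subsection{Direct Part}\label{app:direct}
Fix $P$ and $(A,J,T)$, and let $a_k,b_k$ be given by \eqref{eq:ab} for the family $I$. The functions $I_{k,x}$ are continuous at $\infty$ and $\Lc_\delta^*$ is closed, so we may assume that $T$ is finite.

\textbf{Step 1: The input law.}
For small $\eta>0$, let $U$ take each value $(x,j,t)$ with probability
\[
\eta\Pr[(A,J,T)=(x,j,t)]/q(t),
\]
and an idle value with the remaining probability. We call $j$ the owner of $(x,j,t)$. Given $U=(x,j,t)$, let $X=x$ with probability $q(t)$ and $X=x_0$ otherwise. Given the idle value, let $X=x_0$. Then $\Pr[X=x]=\eta P(x)$ for $x\in\X'$, and
\begin{align}
\sum_{u\text{ owned by }k}P_U(u)\,I(X;Y_k|U=u)&=\eta a_k,\label{eq:priv}\\
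I(U;Y_k)=\E\,D\big(P_{Y_k|U}\|W_k(\cdot|x_0)\big)-D\big(P_{Y_k}\|W_k(\cdot|x_0)\big)&=\eta b_k-O(\eta^2).\label{eq:cloud}
\end{align}
Equation \eqref{eq:cloud} uses \eqref{eq:golden} and Conditions~\ref{cond}c).

\textbf{Step 2: A code of length $\ell$.}
Draw $e^{\ell R}$ cloud words i.i.d.\ from $P_U$. For each cloud word and each $k$, draw $e^{\ell R_k}$ satellite words from $P_{X|U}$ on the positions owned by $k$. A transmitted word consists of the two selected satellites, with $x_0$ in the idle positions. Take $R<\min_kI(U;Y_k)$ and $R_k<\eta a_k$. A layer for which no positive rate is available has a single word and needs no decoding.

Receiver $k$ first looks for a unique cloud word with
\[
\sum_i\log\frac{P_{Y_k|U}(y_i|u_i)}{P_{Y_k}(y_i)}>\ell\theta ,\qquad\text{where }R<\theta<I(U;Y_k).
\]
It then looks for a unique satellite of that cloud word with
\[
\sum_{i:\,u_i\text{ owned by }k}\log\frac{W_k(y_i|x_i)}{P_{Y_k|U}(y_i|u_i)}>\ell\theta_k,\qquad\text{where }R_k<\theta_k<\eta a_k .
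\]
The correct words pass these tests with probability tending to one, by the law of large numbers and \eqref{eq:priv}. A wrong word has expected likelihood ratio at most one. By Markov's inequality, it passes with probability at most $e^{-\ell\theta}$ or $e^{-\ell\theta_k}$, respectively. The error probability, averaged over codebooks, therefore vanishes as $\ell\to\infty$.

\textbf{Step 3: Hiding the code.}
Fix $\xi\in(0,1)$, and let
\[
p=(1-\xi)\Gamma(P)\sqrt{\delta/n},\qquad\ell=\lfloor(1-\xi)np/\eta\rfloor .
\]
The key consists of the random codebook, an i.i.d.\ Bernoulli$(p/\eta)$ pattern of active positions in $[1:n]$, and $n$ filler symbols drawn i.i.d.\ from $P_X$. The encoder places the codeword, followed by filler symbols, in the active positions, and sends $x_0$ elsewhere. There are fewer than $\ell$ active positions with vanishing probability. In that case the codeword is truncated and we count an error.

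Averaged over the key, $X^n$ is i.i.d.\ with $\Pr[X_i=x]=pP(x)$. For $v\ge-p$ we have $(1+v)\log(1+v)-v\le v^2/(2(1-p))$. Hence, for large $n$,
\[
D(P_{Z^n}\|Q_0^{\times n})\le\frac{np^2\chi_2(P)}{2(1-p)}=\frac{(1-\xi)^2\delta}{1-p}\le\delta .
\]
Satellite $k$ carries as much of $M_k$ as fits. The cloud carries $M_0$ and the remainders of $M_1$ and $M_2$. Since $\ell\eta/\sqrt{n\delta}\to(1-\xi)^2\Gamma(P)$, letting $\eta,\xi\to0$ in \eqref{eq:priv} and \eqref{eq:cloud} shows that $\Gamma(P)r$ is achievable for every $r$ that satisfies \eqref{eq:R}. \hfill$\square$

\section{Proofs of Lemma~\ref{lem:support} and Corollary~\ref{cor:sum}}\label{app:support}
Each $G_{k,x}$ is continuous on the compact set $[0,\infty]$. The attainable vectors $(a_1,a_2,b_1,b_2)$ form a weighted sum, over $x$, of convex hulls of compact subsets of $\mathbb R^4$. They therefore form a compact convex set. Condition \eqref{eq:R} is closed and jointly convex in $(r,a,b)$, so $\R(P,G)$ is compact and convex.

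For fixed $(a,b)$, the maximum of $\mu\cdot r$ subject to \eqref{eq:R} is
\[
\big(\max_j\mu_j\big)\min\{b_1,b_2\}+\mu_1a_1+\mu_2a_2 .
\]
When $\mu_0=\max_j\mu_j$, the first term is the minimum of $\lambda_1b_1+\lambda_2b_2$ over $\lambda_1,\lambda_2\ge0$ with sum $\mu_0$. The minimax theorem allows us to exchange this minimum with the maximum over $(a,b)$. For fixed $\lambda$, the best $(J,T)$ can be chosen separately for each value of $A$. This gives \eqref{eq:support} and proves Lemma~\ref{lem:support}.

For binary inputs and $\mu=(1,1,1)$, the function minimized in \eqref{eq:support} is
\[
\lambda_1G_1(\infty)+\lambda_2G_2(\infty)+\max\{\lambda_2d_1,\lambda_1d_2\},\qquad\lambda_2=1-\lambda_1 .
\]
It is constant if $d_1=d_2=0$. Otherwise, since $-d_2\le G_1(\infty)-G_2(\infty)\le d_1$, it is nonincreasing up to $\lambda_1=d_1/(d_1+d_2)$ and nondecreasing afterwards. Its minimum is therefore \eqref{eq:sum}. Corollary~\ref{cor:sum} now follows from Theorem~\ref{th:bounds} and \eqref{eq:incl}, because $H(P)=0$. \hfill$\square$

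\end{document}
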